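\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathcal{P}_d}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\title{Proper Learning in Mixtures of Polynomial Regressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of fitting $k$ polynomial curves of degree $d$ to noisy, unlabeled points. Arora and Khot (2002) gave a polynomial-time algorithm for nondegenerate mixing weights. For general weights, even an equal mixture of two curves, the known algorithms are exponential in $d$. We show that for every fixed $k$, and with no condition on the weights or on the separation of the curves, one can compute in polynomial time a mixture of $k$ polynomials of degree at most $d$ that matches the true mixture at every value of the covariate. Under stochastic noise, whose law may be unknown, any accuracy is attained at polynomial cost. Under adversarial noise of size $\delta$ the error is a power of $\delta$, with constants independent of $d$. The algorithm continues the conditional moments into the complex unit disc and assigns labels there, and its analysis uses an estimate of corona type.
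\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Data drawn from several subpopulations often lie near several curves at once, with no record of which point belongs to which curve. This situation is studied in statistics as mixed regression \citep{huang2013}, in learning theory as reconstruction from mixed data \citep{ar1998}, and in coding theory as list decoding \citep{sudan1997}. Polynomial curves are the basic example in the last two settings.

Without noise, this example is well understood. The graphs of $p_1,\dots,p_k$ form the zero set of $\prod_j(y-p_j(x))$, and one recovers them by interpolating a bivariate polynomial and factoring it. With noise much less is known, because a perturbed product is typically irreducible. \citet{arora2003} showed that the difficulty is real: noisy data from an equal mixture of two polynomials can be fitted by exponentially many polynomials that are far from one another. They gave a polynomial-time algorithm when the mixing weights are nondegenerate, so that weights can serve as labels, and an exponential-time algorithm otherwise. This leaves open whether a mixture with arbitrary weights can be fitted in polynomial time.

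We answer this question for every fixed $k$. In the model we consider (see Section~\ref{sec:model} for details), a response is generated as
\begin{equation}\label{eq:model}
Y=p_J(X)+Z+\xi,\qquad \mathbb{P}(J=j)=w_j,
\end{equation}
where $p_1,\dots,p_k$ have degree at most $d$, $Z$ is stochastic noise, and $\xi$ is an adversarial perturbation of size at most $\delta$. The individual curves cannot be recovered in general. What the data determine is, at each $x$, the unordered weighted set
\[
G_x=\sum_{j=1}^k w_j\,\langle p_j(x)\rangle ,
\]
where $\langle a\rangle$ is the unit point mass at $a$. The goal is therefore \emph{proper learning}: to output $k$ weights and $k$ polynomials of degree at most $d$ that reproduce $G_x$ for all $x$ simultaneously.

\begin{remark}
Estimating $G_x$ separately for each $x$ is routine. The difficulty is to join the estimated atoms into $k$ polynomials. The curves may come close together at a number of places that grows with $d$, each such place offers a choice of how to continue them, and the degree constraint couples choices that are far apart. \qed
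\end{remark}

\paragraph*{Contributions}
We prove the following, for every fixed $k$.
\begin{enumerate}
\item \emph{Proper learning} (Section~\ref{sec:learn}): A polynomial-time estimator achieves error $C(\delta+\gamma)^{1/(16k^3)}$ uniformly in $x$, from $\mathrm{poly}(d,1/\gamma)$ samples. The constant $C$ does not depend on $d$ or on the weights. When $\delta=0$ this reaches any prescribed accuracy at polynomial cost.
\item \emph{Recovery from moments} (Section~\ref{sec:moments}): Noisy versions of the polynomials $\sum_j w_jp_j^r$, $r<2k$, can be converted deterministically into a mixture with nearly the same moments. The main tool is a gluing theorem for approximately consistent labels in the unit disc.
\item \emph{Unknown noise and stable factoring} (Section~\ref{sec:gen}): The law of $Z$ need not be known, and a perturbed product $\prod_j(y-p_j(x))$ can be approximately factored in polynomial time.
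\end{enumerate}
Under adversarial noise our error is a power of $\delta$. We do not obtain an error linear in $\delta$; see Section~\ref{sec:discussion}.

\paragraph*{Overview}
The estimator has four steps.
\begin{enumerate}
\item Estimate the moments of $G_x$, which are polynomials in $x$.
\item Continue them to the unit disc. On each of $O(d)$ small discs, compute a list of at most $k$ candidate functions.
\item Choose candidates that agree on overlaps and reproduce the moments. This is a constraint problem of pathwidth $O(\log d)$.
\item Fit $k$ polynomials to the chosen candidates by linear programming.
\end{enumerate}
Step 3 has many solutions in general. The main point of the analysis is that Step 4 succeeds for every one of them.

Section~\ref{sec:review} reviews earlier work and Section~\ref{sec:model} states the assumptions. Sections~\ref{sec:learn}--\ref{sec:gen} contain the results and constructions, and the appendices contain the proofs.

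\vspace{0.2cm}
\noindent\textbf{Notation.}
For a polynomial $p$, write $\|p\|=\max_{[-1,1]}|p|$. Let $\PP$ be the set of real polynomials of degree at most $d$ with $\|p\|\le1$. We write $W_1$ for the 1-Wasserstein distance, $\DD$ and $\TT$ for the open unit disc and the unit circle, and $H^1,H^2,H^\infty$ for the Hardy spaces. Constants $C_k$ depend only on $k$, constants $C$ may also depend on the noise bound $\sigma$ below, and both may change between lines. Constants in $O(\cdot)$ are absolute. Time counts arithmetic operations and evaluations of elementary functions. Polynomials are stored in the Chebyshev basis, and linear programs need only be solved to inverse-polynomial accuracy.

\section{Review of previous work}\label{sec:review}

\paragraph*{Noisy curve fitting}
The closest work is \citet{arora2003}. In addition to the two algorithms mentioned above, they construct instances with $\exp(d^{1/2-\eps})$ pairwise distant solutions. \citet{kane2017} improved this lower bound to $\exp(\Omega(d))$ for constant approximation factors, and noted that fitting random subsamples gives a list of matching size. These bounds rule out listing all solutions, but not finding one. When a single curve accounts for more than half of the points, efficient algorithms are known \citep{guruswami2016,kane2017}, including in a fixed number of variables \citep{varora2024}. An equal mixture lies outside that range. To our knowledge, no algorithm subexponential in $d$ was known for properly learning \eqref{eq:model} with arbitrary weights, even for $k=2$.

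\paragraph*{Mixed regression}
Model \eqref{eq:model} is a mixture of linear regressions whose covariate is the vector of Chebyshev polynomials evaluated at $X$. For arbitrary covariates, fitting two regressions is NP-hard \citep{yi2014}. Provable algorithms typically assume Gaussian covariates \citep{li2018,chen2020} or anti-concentration \citep{karmalkar2019}. Polynomial features have neither property, since a polynomial of norm one can be exponentially small on half of the interval. In nonparametric mixed regression, curves are usually continued through a crossing by assuming that their derivatives differ there \citep{huang2013}. We make no such assumption.

\paragraph*{Tools from analysis and algorithms}
We use the moment comparison theorem of \citet{wu2020}. The proof of our gluing theorem follows the duality method of Wolff's proof of the corona theorem \citep[Chapter VIII]{garnett2007}, together with Uchiyama's lemma \citep{nikolski1986}. The idea that ambiguities correspond to regions of the complex plane separated by small values appears in phase retrieval \citep{alaifari2019}. Our labeling step is an instance of the principle that intersection graphs in the hyperbolic plane have logarithmic width \citep{kisfaludi2020}.

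\section{Model assumptions and identifiability}\label{sec:model}

\subsection{Model assumptions}

Let $k,d\ge2$. Let $\Theta_{k,d}$ be the set of tuples $\vartheta=(w_j,p_j)_{j=1}^k$ with $w_j\ge0$, $\sum_jw_j=1$ and $p_j\in\PP$. We observe $(X_i,Y_i)$ for $i\le n$, where $Y_i=p_{J_i}(X_i)+Z_i+\xi_i$, under the following conditions.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The parameter $\vartheta$ lies in $\Theta_{k,d}$. The triples $(X_i,J_i,Z_i)$ are i.i.d.\ with independent coordinates, and $\mathbb{P}(J_i=j)=w_j$.
\item\label{A2} $X_i$ has a density on $[-1,1]$ that is at least $c_0>0$.
\item\label{A3} $\EE Z_i^{4k}\le\sigma^{4k}$, and $|\xi_i|\le\delta\le1$. The $\xi_i$ may depend arbitrarily on all the other variables.
\item\label{A4} The moments $\mu_l=\EE Z_i^l$, $l<2k$, are known.
\end{enumerate}
The algorithm is given $k,d,\sigma,\delta$. The model of \citet{arora2003} corresponds to $Z_i=0$. Condition \ref{A4} is removed in Section~\ref{sec:gen}. We measure error by
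\[
\mathrm{D}(\vartheta,\vartheta')=\sup_{x\in[-1,1]}W_1\big(G^{\vartheta}_x,G^{\vartheta'}_x\big),
\]
and we write $M_r^{\vartheta}=\sum_jw_jp_j^r$. This polynomial has degree at most $rd$, and its value at $x$ is the $r$th moment of $G_x^\vartheta$.

\subsection{Identifiability}

The following example, a simple case of the phenomenon found by \citet{arora2003}, shows why the error cannot be measured on individual curves.

\begin{ex}
Let $a(x)=((1+x)/2)^d$ and $b(x)=((1-x)/2)^d$. Consider the equal mixtures with curves $(a,b)$ and $(a+b,0)$. Each curve of the first is at distance $1$ in $\|\cdot\|$ from each curve of the second. However, $\min(a,b)\le2^{-d}$, so at every $x$ the two pairs of values can be matched to within $2^{-d}$. An adversary with $\delta\ge 2^{-d}$ can make the two models identical. With standard Gaussian noise and no adversary, exponentially many samples are needed to tell them apart. \qed
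\end{ex}

\section{Proper learning of mixed polynomial regression}\label{sec:learn}

Our main result is the following.

\begin{thm}\label{thm:main}
Assume \ref{A1}--\ref{A4}. Let $0<\gamma\le1/(2k)$, $0<\beta<1$ and $n\ge Cd^4/(c_0\gamma^6\beta^2)$. There is an estimator $\wh\vartheta\in\Theta_{k,d}$, computable in time
\[
C\,n^{O(1)}\,d^{O(k\log k)}\,\gamma^{-O(k)},
\]
such that with probability at least $1-\beta$,
\[
\mathrm{D}(\wh\vartheta,\vartheta)\le C\,(\delta+\gamma)^{1/(16k^3)} .
\]
\end{thm}

\begin{remark}
Taking $\gamma=\delta/(2k)$ covers the model of Arora and Khot in time polynomial in $d$ and $1/\delta$. The bound does not deteriorate as $d\to\infty$ with $\delta$ fixed. For nondegenerate Gaussian $Z$, convolution turns a bound on $\mathrm{D}$ into a bound on the total variation distance between the conditional laws of $p_J(x)+Z$. \qed
\end{remark}

\subsection{Construction of estimator}

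Let $N=\lceil\pi d/\gamma\rceil$. Divide $[0,\pi]$ into $N$ equal arcs, and call their images under $\cos$ the \emph{bins}. For a bin $I$, let $x_I$ be the image of the midpoint of its arc, and let $\wh P_I$ be the empirical law of the responses $Y_i$ with $X_i\in I$. Define polynomials $A_r$ by
\[
A_0=1,\qquad A_r(y)=y^r-\sum_{l<r}\binom rl\mu_{r-l}A_l(y),
\]
so that $\EE A_r(t+Z)=t^r$ for all $t$. For $1\le r<2k$, let $\wh M_r$ minimize
\[
\max_I\Big|P(x_I)-\int A_r\,d\wh P_I\Big|
\]
over polynomials $P$ of degree at most $rd$. This is a linear program.

\begin{prop}\label{prop:moments}
Assume \ref{A1}--\ref{A3}, with $n,\gamma,\beta$ as in Theorem~\ref{thm:main}. With probability at least $1-\beta$, both of the following hold.
\begin{enumerate}[label=(\roman*)]
\item If the $A_r$ are formed from any numbers within $\gamma$ of $\mu_1,\dots,\mu_{2k-1}$, then $\|\wh M_r-M_r^\vartheta\|\le C(\delta+\gamma)$ for $1\le r<2k$.
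\item For every bin $I$ and $x\in I$, we have $W_1(\wh P_I,G_x^\vartheta*\Lambda)\le\delta+3\gamma$, where $\Lambda$ is the law of $Z$.
\end{enumerate}
\end{prop}

The estimator $\wh\vartheta$ is obtained by passing $\wh M_1,\dots,\wh M_{2k-1}$ to the algorithm of the next section.

\section{Recovering a mixture from its moments}\label{sec:moments}

The remaining problem is deterministic.

\begin{thm}\label{thm:demix}
There is an algorithm with the following guarantee. Its input is $\eta\in(0,1)$ and real polynomials $\wh M_r$ of degree at most $rd$, $1\le r<2k$, such that $\|\wh M_r-M_r^\vartheta\|\le\eta$ for some $\vartheta\in\Theta_{k,d}$. In time $C_k\,d^{O(k\log k)}\eta^{-O(k)}$ it outputs $\wh\vartheta\in\Theta_{k,d}$ with
\[
\max_{r<2k}\|M_r^{\wh\vartheta}-M_r^\vartheta\|\le C_k\,\eta^{1/(8k^2)},\qquad
\mathrm{D}(\wh\vartheta,\vartheta)\le C_k\,\eta^{1/(16k^3)} .
\]
If the weights of $\vartheta$ are given, the output can be required to have the same weights.
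\end{thm}

\subsection{A toy example}

Take the equal mixture of $p$ and $-p$. The moments tell us $p^2$ up to a small error, and we want a real polynomial of degree at most $d$ that is an approximate square root. We must choose a sign on each part of the interval where $|p|$ is not small. Which choices are permitted?

Put $F(z)=z^dp((z+z^{-1})/2)$. The degree bound on $p$ says that $F$ is holomorphic in $\DD$. By the maximum principle, our knowledge of $F^2$ on $\TT$ extends to the whole disc with no loss. Two parts of the interval may be separated by a long stretch where $p$ is tiny and still be joined by a path in $\DD$ along which $|F|$ is large. Such a path determines their relative sign. Proposition~\ref{prop:glue} below says, roughly, that these are the only constraints: signs that respect all such paths come from a polynomial of degree at most $d$, up to a small error.

For $k\ge3$, different pairs of curves merge in different regions, so labels cannot simply be propagated along paths. We find them by dynamic programming.

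\subsection{Construction of estimator}

\subsubsection{The ``lift'' step}

Let $\rho=1+1/(2d)$. For $P$ of degree at most $rd$, define the polynomial
\[
\mathsf{L}_rP(z)=3^{-r}z^{rd}P\big((z+z^{-1})/2\big).
\]
It has real coefficients and degree at most $2rd$. Since $\rho^{2d}<3$, the maximum principle gives $|\mathsf{L}_rP|\le\|P\|$ on $|z|\le\rho$. Put $f_j=\mathsf{L}_1p_j$ and $\wh n_r=\mathsf{L}_r\wh M_r$. Then
\begin{equation}\label{eq:lift}
|f_j(z)|\le1,\qquad \Big|\wh n_r(z)-\sum_jw_jf_j(z)^r\Big|\le\eta\qquad\text{for }|z|\le\rho .
\end{equation}

We cover the closed upper half of the unit disc as follows. Let $L=\lceil\log_2d\rceil$. For $0\le\ell<L$, level $\ell$ is the upper half of the annulus $1-2^{-\ell}\le|z|\le1-2^{-\ell-1}$. Level $L$ is the upper half of $1-2^{-L}\le|z|\le1$. In level $\ell$, place a polar grid with radial and angular steps between $2^{-\ell}/80$ and $2^{-\ell}/40$, and center an open disc of radius $2^{-\ell}/20$ at each grid point. Call this family $\BB$. It has $O(d)$ members, which cover the closed upper half-disc, and it has three further properties.
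\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} The concentric tenfold enlargement of each disc lies in $|z|\le\rho$.
\item\label{B2} Each ray from the origin meets $O(1)$ discs of each level.
\item\label{B3} If $z\in B\in\BB$ and $\operatorname{Im}z<0$, then $\bar z\in B$.
\end{enumerate}

\subsubsection{The ``list'' step}

Let $K=2(8k)^{2k}$. Let $m$ be the largest integer such that
\begin{equation}\label{eq:m}
36k\,K^{2k}\,10^{2km}\,2^{m/k}\,\eta<1,
\end{equation}
and put $\omega=10^{-m}$ and $\eps=2^{-m/k}$. Maximality of $m$ and the inequality $10^{2k}2^{1/k}\le2^{7k}$ give
\begin{equation}\label{eq:eps}
\eps\le C_k\,\eta^{1/(7k^2)} .
\end{equation}
If $\eps>1/(400k)$, then $\eta$ is bounded below in terms of $k$, and any output satisfies Theorem~\ref{thm:demix}. So we assume $\eps\le1/(400k)$. Then \eqref{eq:m} gives $\eta\le\eps$ and $k^m\le1/\eta$. Call an index $a$ \emph{heavy} if $w_a\ge\eps$. At least one index is heavy.

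\begin{lemma}\label{lem:point}
For $|z|\le\rho$, one can compute in time $C_kd^{O(1)}\eta^{-O(k)}$ a set $S(z)$ of at most $k$ complex numbers such that:
\begin{enumerate}[label=(\roman*)]
\item each element of $S(z)$ is within $\omega$ of some $f_a(z)$;
\item for each heavy $a$, the value $f_a(z)$ is within $\omega$ of some element of $S(z)$.
\end{enumerate}
\end{lemma}

We shall compare suprema with thresholds. A \emph{test of a quantity at level $t$} is a computation that passes if the quantity is at most $t$ and fails if it exceeds $2t$. In every test below, $t\ge\eps$, and the function involved is $C_k$-Lipschitz once the relevant disc (the smaller one, if there are two) is rescaled to unit size. So it suffices to evaluate the function at $C_k\eps^{-2}$ points.

Fix $B\in\BB$ with center $c$ and radius $R$, and write $u=(z-c)/R$. Let $z_1,\dots,z_m$ be the points at which $u^m=1$. For every choice of values $y_i\in S(z_i)$, form the polynomial $g=\sum_{l<m}g_lu^l$ with $g(z_i)=y_i$. Keep $g$ if
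\begin{equation}\label{eq:keep}
|g_l|\le2\cdot10^{-l}\qquad\text{for all }l<m .
\end{equation}
Go through the kept polynomials in turn. Add $g$ to the list $\mathcal{L}_B$ unless $\sup_B|g-g'|$ passes a test at level $18\eps$ for some $g'$ already in the list.

\begin{lemma}\label{lem:list}
The list $\mathcal{L}_B$ has at most $k$ members. Each member is within $9\eps$ of some $f_a$, uniformly on $B$. For each heavy $a$, some member is within $45\eps$ of $f_a$, uniformly on $B$.
\end{lemma}

\subsubsection{The ``label'' step}

Let $v$ range over the probability vectors in $\mathbb{R}^k$ whose entries are multiples of $1/\lceil1/\eps\rceil$. If $w$ is given, take only $v=w$. We seek a tuple $(g_{B,1},\dots,g_{B,k})\in\mathcal{L}_B^k$ for each $B\in\BB$, subject to two conditions.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} If $B\cap B'\ne\emptyset$, then $\sup_{B\cap B'}|g_{B,j}-g_{B',j}|$ passes a test at level $90\eps$ for every $j$.
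\item\label{C2} If $B\cap\TT\ne\emptyset$, then $\sup_{B\cap\TT}|\sum_jv_jg_{B,j}^r-\wh n_r|$ passes a test at level $11k9^k\eps$ for every $1\le r<2k$.
\end{enumerate}

\begin{lemma}\label{lem:label}
Conditions \ref{C1}--\ref{C2} have a solution for some $v$, and one can be found in time $C_kd^{O(k\log k)}\eps^{-O(k)}$.
\end{lemma}

\subsubsection{The ``fit'' step}

The solution just found need not follow the true labels. As $B$ varies, $g_{B,j}$ may track different functions $f_a$, switching at every level and in many places. The following result shows that the errors made at these switches do not add up.

\begin{prop}\label{prop:glue}
Let $p_1,\dots,p_k\in\PP$, $f_j=\mathsf{L}_1p_j$ and $0<\lambda\le1/2$. Suppose that the labels $a(B)\in\{1,\dots,k\}$ satisfy
\[
|f_{a(B)}-f_{a(B')}|\le\lambda\quad\text{on }B\cap B',\qquad\text{for all }B,B'\in\BB .
\]
Then there is $q\in\PP$ such that
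\[
|q(\cos\theta)-p_{a(B)}(\cos\theta)|\le C_k\,\lambda\log^2(1/\lambda)\qquad\text{whenever }e^{\ii\theta}\in B\in\BB .
\]
\end{prop}

Choose a grid of $O(d/\eps)$ angles that comes within $\eps/d$ of every point of $[0,\pi]$. For each grid angle $\theta$, fix a disc $B(\theta)\in\BB$ containing $e^{\ii\theta}$, and put
\[
t_j(\theta)=3e^{-\ii d\theta}g_{B(\theta),j}(e^{\ii\theta}).
\]
Let $q_j$ minimize $\max_\theta|q(\cos\theta)-\operatorname{Re}t_j(\theta)|$ over real polynomials $q$ of degree at most $d$ that satisfy $|q(\cos\theta)|\le1$ on the grid. The output is
\[
\wh\vartheta=\big(v_j,\,(1-\eps)q_j\big)_{j=1}^k .
\]

\section{Generalizations}\label{sec:gen}

\subsection{Unknown error distributions}

If nothing is known about $Z$ beyond \ref{A3}, then $G_x$ is not identified: a shift of all the curves can be absorbed into the noise. The conditional law can still be learned properly.

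\begin{thm}\label{thm:unknown}
Assume \ref{A1}--\ref{A3}, and let $\Lambda$ be the law of $Z$. With the sample size and running time of Theorem~\ref{thm:main}, one can compute $\wh\vartheta\in\Theta_{k,d}$ and a finitely supported law $\wh\Lambda$ such that, with probability at least $1-\beta$,
\[
\sup_{x\in[-1,1]}W_1\big(G_x^{\wh\vartheta}*\wh\Lambda,\;G_x^\vartheta*\Lambda\big)\le C(\delta+\gamma)^{1/(16k^3)} .
\]
\end{thm}

\subsection{Approximate factorization}

Theorem~\ref{thm:demix} also gives a stable version of the factoring step used for noiseless data.

\begin{cor}\label{cor:factor}
Let $p_1,\dots,p_k\in\PP$, and write $\prod_j(y-p_j(x))=y^k+\sum_{r=1}^kc_r(x)y^{k-r}$. Suppose we are given $\eta\in(0,1)$ and real polynomials $\wh c_r$ of degree at most $rd$ with $\|\wh c_r-c_r\|\le\eta$. In time $C_kd^{O(k\log k)}\eta^{-O(k)}$ one can find $q_1,\dots,q_k\in\PP$ such that, for every $r$, the coefficient of $y^{k-r}$ in $\prod_j(y-q_j(x))$ is within $C_k\eta^{1/(8k^2)}$ of $c_r$ in $\|\cdot\|$.
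\end{cor}

\section{Discussion}\label{sec:discussion}

For a fixed number of components, degenerate weights prevent us from identifying the curves of a polynomial mixture, but they do not prevent us from finding a valid set of curves in polynomial time (Theorem~\ref{thm:main}). The degree and the number of curves are preserved, and the guarantee holds at every value of the covariate.

Three questions remain. First, we have not optimized the exponent $1/(16k^3)$, and we do not know whether error $O(\delta)$ can be achieved in polynomial time under adversarial noise. Our lists are short only because they are accurate to a power of $\eta$. Second, the exponent of $d$ in the running time grows with $k$, and we do not know whether it must. Third, both the logarithmic pathwidth and the Hardy space argument use the fact that the covariate is one-dimensional.

\begin{thebibliography}{99}

\bibitem[Alaifari et~al.(2019)]{alaifari2019}
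R.~Alaifari, I.~Daubechies, P.~Grohs, and R.~Yin. Stable phase retrieval in infinite dimensions. \emph{Foundations of Computational Mathematics}, 19:869--900, 2019.

\bibitem[Ar et~al.(1998)]{ar1998}
S.~Ar, R.~J. Lipton, R.~Rubinfeld, and M.~Sudan. Reconstructing algebraic functions from mixed data. \emph{SIAM Journal on Computing}, 28:487--510, 1998.

\bibitem[Arora and Khot(2003)]{arora2003}
S.~Arora and S.~Khot. Fitting algebraic curves to noisy data. \emph{Journal of Computer and System Sciences}, 67:325--340, 2003. Conference version in STOC 2002.

\bibitem[Arora et~al.(2024)]{varora2024}
V.~Arora, A.~Bhattacharyya, M.~Boban, V.~Guruswami, and E.~Kelman. Outlier robust multivariate polynomial regression. arXiv:2403.09465, 2024.

\bibitem[Chen et~al.(2020)]{chen2020}
S.~Chen, J.~Li, and Z.~Song. Learning mixtures of linear regressions in subexponential time via Fourier moments. In \emph{STOC}, 2020.

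\bibitem[DeVore and Lorentz(1993)]{devore1993}
R.~A. DeVore and G.~G. Lorentz. \emph{Constructive Approximation}. Springer, 1993.

\bibitem[Garnett(2007)]{garnett2007}
J.~B. Garnett. \emph{Bounded Analytic Functions}. Springer, revised first edition, 2007.

\bibitem[Guruswami and Zuckerman(2016)]{guruswami2016}
V.~Guruswami and D.~Zuckerman. Robust Fourier and polynomial curve fitting. In \emph{FOCS}, 2016.

\bibitem[Huang et~al.(2013)]{huang2013}
M.~Huang, R.~Li, and S.~Wang. Nonparametric mixture of regression models. \emph{Journal of the American Statistical Association}, 108:929--941, 2013.

\bibitem[Kane et~al.(2017)]{kane2017}
D.~Kane, S.~Karmalkar, and E.~Price. Robust polynomial regression up to the information theoretic limit. In \emph{FOCS}, 2017.

\bibitem[Karmalkar et~al.(2019)]{karmalkar2019}
S.~Karmalkar, A.~Klivans, and P.~Kothari. List-decodable linear regression. In \emph{NeurIPS}, 2019.

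\bibitem[Kisfaludi-Bak(2020)]{kisfaludi2020}
S.~Kisfaludi-Bak. Hyperbolic intersection graphs and (quasi)-polynomial time. In \emph{SODA}, 2020.

\bibitem[Li and Liang(2018)]{li2018}
Y.~Li and Y.~Liang. Learning mixtures of linear regressions with nearly optimal complexity. In \emph{COLT}, 2018.

\bibitem[Nikolski(1986)]{nikolski1986}
N.~K. Nikolski. \emph{Treatise on the Shift Operator}. Springer, 1986.

\bibitem[Sudan(1997)]{sudan1997}
M.~Sudan. Decoding of Reed Solomon codes beyond the error-correction bound. \emph{Journal of Complexity}, 13:180--193, 1997.

\bibitem[Wu and Yang(2020)]{wu2020}
Y.~Wu and P.~Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{The Annals of Statistics}, 48:1981--2007, 2020.

\bibitem[Yi et~al.(2014)]{yi2014}
X.~Yi, C.~Caramanis, and S.~Sanghavi. Alternating minimization for mixed linear regression. In \emph{ICML}, 2014.

\end{thebibliography}

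\appendix

\section{Proofs}

\subsection{A guide to the proofs}

The proofs follow the order of the sections. Theorem~\ref{thm:main} relies on Theorem~\ref{thm:demix}, whose proof does not use Section~\ref{sec:learn}. The central argument is the proof of Proposition~\ref{prop:glue}, which can be read on its own together with Lemmas~\ref{lem:carleson} and~\ref{lem:degree}. We use the following published facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{Bernstein and Jackson} \citep{devore1993}. If $P$ has degree at most $D$, then $\theta\mapsto P(\cos\theta)$ has Lipschitz constant at most $D\|P\|$. A $2\pi$-periodic function with Lipschitz constant $A$ is within $O(A/D)$, uniformly, of a trigonometric polynomial of degree at most $D$.
\item\label{F2} \emph{Duality and factorization} \citep[Chapters II and IV]{garnett2007}. For $H\in L^\infty(\TT)$,
\[
\min_{h\in H^\infty}\|H-h\|_\infty=\sup\Big\{\Big|\int_\TT Hg\,\frac{d\theta}{2\pi}\Big|:g\in H^1,\ g(0)=0,\ \|g\|_1\le1\Big\}.
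\]
Every $g\in H^1$ is a product $g_1g_2$ of functions in $H^2$ with $\|g_1\|_2^2=\|g_2\|_2^2=\|g\|_1$.
\item\label{F3} \emph{Moment comparison} \citep[Proposition 1]{wu2020}. If two probability measures on $[-1,1]$ have at most $k$ atoms each, and their first $2k-1$ moments differ by at most $\tau$, then their $W_1$ distance is $O(k\tau^{1/(2k-1)})$.
\end{enumerate}

\subsection{Proofs for Section~\ref{sec:learn}}

\subsubsection{Proof of Proposition~\ref{prop:moments}}

By \ref{F1}, every $p\in\PP$ varies by at most $\gamma$ on a bin. Each bin has length at least $1-\cos(\pi/N)\ge2/N^2$. Put $s=nc_0/N^2$. The assumption on $n$ makes $s$ at least a large constant times $N^2/(\gamma\beta)^2$. By Chebyshev's inequality, every bin contains at least $s$ observations, except with probability at most $2N/s\le\beta/3$. Condition on covariates with this property.

Put $Y_i^0=p_{J_i}(X_i)+Z_i$, and for now let $A_r$ be formed from the true moments. The variable $A_r(Y_i^0)$ has conditional mean $M_r^\vartheta(X_i)$. Both it and $(1+|Y_i^0|)^{2k-1}$ have second moment at most $C$. So, except with probability $CN/(s\gamma^2)\le\beta/3$, the following holds in every bin: the average of $A_r(Y_i^0)-M_r^\vartheta(X_i)$ has modulus at most $\gamma$ for each $r<2k$, and the average of $(1+|Y_i^0|)^{2k-1}$ is at most $C$.

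The coefficients of $A_r$ are polynomials in the $\mu_l$. Hence, if $\widetilde A_r$ is formed from numbers within $\gamma$ of the $\mu_l$,
\[
|\widetilde A_r(Y_i)-A_r(Y_i^0)|\le C(\delta+\gamma)(1+|Y_i^0|)^{2k-1}.
\]
It follows that $|\int\widetilde A_r\,d\wh P_I-M_r^\vartheta(x_I)|\le C(\delta+\gamma)$ for every $I$. Since $M_r^\vartheta$ is a candidate in the linear program, $P=\wh M_r-M_r^\vartheta$ satisfies $\max_I|P(x_I)|\le C(\delta+\gamma)$. Since $N\ge2\pi kd$, \ref{F1} gives $\|P\|\le\max_I|P(x_I)|+\|P\|/2$. This proves (i).

For (ii), the variables $p_{J_i}(x_I)+Z_i$ with $X_i\in I$ are conditionally i.i.d.\ with law $G_{x_I}^\vartheta*\Lambda$. Their empirical law is within $\delta+\gamma$ of $\wh P_I$ in $W_1$. On the line, $W_1$ is the $L^1$ distance between distribution functions. So if $F$ is the distribution function of $G_{x_I}^\vartheta*\Lambda$, the expected $W_1$ distance between this law and the empirical law is at most
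\[
s^{-1/2}\int\sqrt{F(1-F)}\le Cs^{-1/2},
\]
by \ref{A3}. By Markov's inequality the distance is at most $\gamma$ in every bin, except with probability $CN/(\sqrt s\,\gamma)\le\beta/3$. Replacing $x_I$ by $x\in I$ costs a further $\gamma$. \qed

\subsubsection{Proof of Theorem~\ref{thm:main}}

Apply Theorem~\ref{thm:demix} with $\eta=C(\delta+\gamma)$, the bound in Proposition~\ref{prop:moments}(i). If this number is at least $1$, any output will do, since $\mathrm{D}\le2$. \qed

\subsection{Proofs for Section~\ref{sec:moments}}

\subsubsection{Proof of Lemma~\ref{lem:point}}

Let $\mu=\sum_jw_j\langle f_j(z)\rangle$. Search over probability measures with at most $k$ atoms in $\overline\DD$, with weights and atoms on grids of mesh $\eta/C_k$, for a measure $\nu$ satisfying
\[
\Big|\int y^r\,d\nu-\wh n_r(z)\Big|\le2\eta\qquad(1\le r<2k).
\]
By \eqref{eq:lift}, a rounding of $\mu$ qualifies. The moments of $\mu$ and $\nu$ then differ by at most $3\eta$. Let $S(z)$ be the set of atoms of $\nu$ with mass at least $\eps/(4k)$.

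By \eqref{eq:m}, $3\eta(K/\omega)^{2k}<\eps/(12k)$. If $b\in S(z)$, Lemma~\ref{lem:atoms} shows that $\mu$ gives positive mass to the closed disc of radius $\omega$ about $b$. This proves (i). If $a$ is heavy, the same lemma with $\mu$ and $\nu$ exchanged shows that $\nu$ gives mass at least $\eps/3-\eps/(12k)\ge\eps/4$ to the closed disc of radius $\omega$ about $f_a(z)$. One of the atoms there has mass at least $\eps/(4k)$, which proves (ii). \qed

\subsubsection{Proof of Lemma~\ref{lem:list}}

By \ref{B1} and \eqref{eq:lift}, the Taylor coefficients $\phi_l$ of any $f_a$ in the variable $u$ satisfy $|\phi_l|\le10^{-l}$. We first prove the following claim.

\emph{If $g$ satisfies \eqref{eq:keep} and is within $\omega$ of $f_a$ at $s\ge m/k$ of the points $z_i$, then $|g-f_a|\le9\eps$ on $B$.}

Regard $h=g-f_a$ as a function of $u$. Its coefficients are bounded by $3\cdot10^{-l}$, so $|h|\le6$ on $|u|=5$. Let $\Omega$ be the monic polynomial whose zeros are the $s$ roots of unity in question, and let $h_0$ be the Lagrange interpolant of $h$ at these zeros.

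The product of the distances from one $m$th root of unity to the other $m-1$ equals $m$, and each distance is at most $2$. Therefore $|\Omega'|\ge m2^{s-m}$ at each zero of $\Omega$. For $|u|\le1$ this gives
\[
|h_0(u)|\le s\,\omega\,\frac{2^{s-1}}{m2^{s-m}}\le5^{-m}\le\eps .
\]
Hermite's remainder formula gives, for $|u|\le1$,
\[
|h(u)-h_0(u)|=\bigg|\frac1{2\pi\ii}\oint_{|t|=5}\frac{\Omega(u)h(t)}{\Omega(t)(t-u)}\,dt\bigg|\le\frac{5\cdot6}{4}\Big(\frac24\Big)^s\le8\eps .
\]
This proves the claim.

Now let $g$ be any kept polynomial. By Lemma~\ref{lem:point}(i) and the pigeonhole principle, the claim applies to $g$ and some $f_a$. Distinct members of $\mathcal{L}_B$ are more than $18\eps$ apart on $B$, so they cannot be within $9\eps$ of the same $f_a$. Hence $|\mathcal{L}_B|\le k$.

Finally, let $a$ be heavy, and choose $y_i\in S(z_i)$ within $\omega$ of $f_a(z_i)$. By discrete Fourier inversion, the coefficients of the interpolant $g$ satisfy
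\[
|g_l-\phi_l|\le\omega+\sum_{t\ge1}|\phi_{l+tm}|\le3\cdot10^{-m}\le10^{-l}\qquad(l<m).
\]
So $g$ is kept, and by the claim it is within $9\eps$ of $f_a$. Every kept polynomial is within $36\eps$ of a member of $\mathcal{L}_B$, which gives the bound $45\eps$. \qed

\subsubsection{Proof of Lemma~\ref{lem:label}}

\emph{Existence.} Choose an allowed $v$ with $|v_j-w_j|\le\eps$ for all $j$. Put $j^*=j$ if $j$ is heavy, and let $j^*$ be a fixed heavy index otherwise. Choose $g_{B,j}\in\mathcal{L}_B$ within $45\eps$ of $f_{j^*}$. Then \ref{C1} holds. By \eqref{eq:keep}, $|g_{B,j}|\le3$ on $B$, so on $B$
\[
\Big|\sum_jv_jg_{B,j}^r-\wh n_r\Big|\le45\eps\,r3^{r-1}+k\eps+2k\eps+\eta\le11k9^k\eps .
\]
The four terms account for replacing $g_{B,j}$ by $f_{j^*}$, replacing $v$ by $w$, replacing $j^*$ by $j$, and \eqref{eq:lift}. Hence \ref{C2} holds.

\emph{Computation.} For $\theta\in[0,\pi]$, let $\BB_\theta$ be the set of discs that meet the closed ray from the origin at angle $\theta$. By \ref{B2}, $|\BB_\theta|=O(\log d)$. Each disc belongs to $\BB_\theta$ for a nonempty interval of angles, because its intersection with the closed upper half-plane is convex. If two discs intersect, then by \ref{B3} they share a point of that half-plane, and so they lie in a common $\BB_\theta$.

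Thus the sets $\BB_\theta$, which change $O(d)$ times, form a path decomposition of the constraint graph. Fix $v$ and sweep $\theta$ from $0$ to $\pi$. Maintain the assignments on $\BB_\theta$ that extend to an assignment of all discs seen so far, satisfying all constraints among those discs. Each disc has at most $k^k$ possible tuples, so there are at most $(k^k)^{O(\log d)}=d^{O(k\log k)}$ assignments to maintain. A solution, if there is one, is recovered by backtracking. There are at most $C_k\eps^{-k}$ choices of $v$. \qed

\subsubsection{Proof of Proposition~\ref{prop:glue}}

\emph{Step 1: averaging over clusters.} We construct functions $\Psi_a:\mathbb{C}^k\to\mathbb{C}$ such that $\Psi_a(y)$ is close to $y_a$, and such that $\Psi_a(y)=\Psi_b(y)$ exactly whenever $y_a$ is close to $y_b$.

Fix a smooth radial function $\chi:\mathbb{C}\to[0,1]$ that equals $1$ on $|u|\le1$ and $0$ on $|u|\ge2$. For a pair $e=(b,c)$ with $b<c$, write $y_e=y_b-y_c$. For a graph $\Gamma$ on $\{1,\dots,k\}$, put
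\[
\pi_\Gamma(y)=\prod_{e\in\Gamma}\chi(y_e/\lambda)\prod_{e\notin\Gamma}\big(1-\chi(y_e/\lambda)\big).
\]
These weights are nonnegative and sum to one. With $\Gamma(a)$ denoting the connected component of $a$, define
\[
\Psi_a(y)=\sum_\Gamma\pi_\Gamma(y)\,\frac1{|\Gamma(a)|}\sum_{b\in\Gamma(a)}y_b .
\]
If $|y_a-y_b|\le\lambda$, then every graph of positive weight joins $a$ to $b$. Hence
\begin{equation}\label{eq:merge}
\Psi_a(y)=\Psi_b(y)\qquad\text{whenever }|y_a-y_b|\le\lambda .
\end{equation}

For $b\in\Gamma(a)$, write $y_b-y_a$ as a signed sum of the $y_e$ along a fixed path in $\Gamma$. This shows that
\begin{equation}\label{eq:Phi}
\Psi_a(y)=y_a+\lambda\,\Phi_a\big((y_e/\lambda)_e\big),
\end{equation}
where $\Phi_a$ does not depend on $\lambda$ and is a finite linear combination of products $\prod_e\kappa_e(u_e)$. Each factor $\kappa_e(u)$ is one of $\chi(u)$, $u\chi(u)$ and $1-\chi(u)$. In particular, $\Phi_a$ and its derivatives of order at most two are bounded by $C_k$. Moreover, any derivative with respect to $u_e$ or $\bar u_e$ vanishes when $|u_e|>2$.

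\emph{Step 2: a smooth selection.} Let $U_B$ be the union of $B$ and its reflection in the real axis. These open sets cover $\overline\DD$. If $z\in U_B\cap U_{B'}$, then by \ref{B3} one of $z,\bar z$ lies in $B\cap B'$. The $f_j$ have real coefficients, so $|f_{a(B)}(z)-f_{a(B')}(z)|\le\lambda$. By \eqref{eq:merge}, the formula
\[
H(z)=\Psi_{a(B)}\big(f_1(z),\dots,f_k(z)\big),\qquad z\in U_B\cap\overline\DD,
\]
therefore defines a single smooth function on $\overline\DD$. For $e=(b,c)$, put $\varphi_e=f_b-f_c$, and let
\[
E=\sum_e\mathbf{1}_{\{|\varphi_e|\le2\lambda\}}\,|\varphi_e'|^2 .
\]
The $f_j$ are holomorphic, so \eqref{eq:Phi} and the chain rule give
\begin{equation}\label{eq:dbar}
|\bar\partial H|\le C_kE^{1/2},\qquad|\Delta H|\le C_kE/\lambda .
\end{equation}

\emph{Step 3: distance to $H^\infty$.} Let $d\mathfrak{a}=\frac1{2\pi}\log\frac1{|z|}\,dA(z)$ on $\DD$. For $U$ smooth on $\overline\DD$, Green's formula reads
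\begin{equation}\label{eq:green}
\int_\TT U\,\frac{d\theta}{2\pi}-U(0)=\int_\DD\Delta U\,d\mathfrak{a} .
\end{equation}
Take $g=g_1g_2$ as in \ref{F2}, with $g(0)=0$ and $\|g_1\|_2,\|g_2\|_2\le1$. By dilating both factors and passing to the limit, we may assume that they are holomorphic near $\overline\DD$. Applying \eqref{eq:green} to $Hg$ gives
\[
\int_\TT Hg\,\frac{d\theta}{2\pi}=\int_\DD\Big(g_1g_2\,\Delta H+4(g_1'g_2+g_1g_2')\,\bar\partial H\Big)\,d\mathfrak{a} .
\]
Lemma~\ref{lem:carleson} gives $\int E|g_i|^2\,d\mathfrak{a}\le C_k\lambda^2\log(1/\lambda)$. Applying \eqref{eq:green} to $|g_i|^2$ gives $4\int|g_i'|^2\,d\mathfrak{a}\le1$. By \eqref{eq:dbar} and the Cauchy--Schwarz inequality, the integral above has modulus at most $C_k\lambda\log(1/\lambda)$. By \ref{F2}, there is $h\in H^\infty$ with
\begin{equation}\label{eq:near}
\|H-h\|_{L^\infty(\TT)}\le C_k\lambda\log(1/\lambda).
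\end{equation}

\emph{Step 4: return to the interval.} Put $P(\theta)=3e^{-\ii d\theta}H(e^{\ii\theta})$. Recall that $f_j(e^{\ii\theta})=\frac13e^{\ii d\theta}p_j(\cos\theta)$. Since $\chi$ is radial,
\[
P(\theta)=3\,\Psi_{a(B)}\big(\tfrac13p_1(\cos\theta),\dots,\tfrac13p_k(\cos\theta)\big)\qquad\text{for }e^{\ii\theta}\in U_B .
\]
Thus $P$ is real and even, and $|P|\le1$. By \eqref{eq:Phi}, $P(\theta)$ is within $C_k\lambda$ of $p_{a(B)}(\cos\theta)$. By \eqref{eq:Phi} and \ref{F1}, $P$ has Lipschitz constant at most $C_kd$.

The function $3e^{-\ii d\theta}h(e^{\ii\theta})$ has no frequencies below $-d$, and by \eqref{eq:near} it is within $C_k\lambda\log(1/\lambda)$ of $P$. Lemma~\ref{lem:degree} now yields a real trigonometric polynomial of degree at most $d$ within $\kappa=C_k\lambda\log^2(1/\lambda)$ of $P$. Its even part is also within $\kappa$ of $P$, and has the form $q_0(\cos\theta)$ with $\deg q_0\le d$. Then $q=q_0/(1+\kappa)$ lies in $\PP$ and has the required property. \qed

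\subsubsection{Proof of Theorem~\ref{thm:demix}}

Let $v$ and $(g_{B,j})$ be any solution of \ref{C1}--\ref{C2}, and fix $j$. By Lemma~\ref{lem:list}, there are labels $a(B)$ with $|g_{B,j}-f_{a(B)}|\le9\eps$ on $B$. By \ref{C1},
\[
|f_{a(B)}-f_{a(B')}|\le180\eps+18\eps\qquad\text{on }B\cap B'.
\]
So Proposition~\ref{prop:glue} applies with $\lambda=200\eps\le1/2$.

Write $\kappa=\eps\log^2(1/\eps)$. At a grid angle $\theta$, the number $t_j(\theta)$ is within $27\eps$ of the real number $p_{a(B(\theta))}(\cos\theta)$. The polynomial given by Proposition~\ref{prop:glue} is therefore feasible for the linear program defining $q_j$, with objective value at most $C_k\kappa$. Hence
\[
|(1-\eps)q_j(\cos\theta)-t_j(\theta)|\le C_k\kappa\qquad\text{on the grid}.
\]
By \ref{F1}, $\|q_j\|\le1+\eps\|q_j\|$. So $(1-\eps)q_j\in\PP$, and $\wh\vartheta\in\Theta_{k,d}$.

Multiplying the expression in \ref{C2} by $3^re^{-\ii rd\theta}$ gives
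\[
\Big|\sum_jv_jt_j(\theta)^r-\wh M_r(\cos\theta)\Big|\le C_k\eps\qquad\text{on the grid}.
\]
Combining the last two displays with $\eta\le\eps$, we get $|M_r^{\wh\vartheta}-M_r^\vartheta|(\cos\theta)\le C_k\kappa$ on the grid. By \ref{F1}, passing to an arbitrary angle costs at most $2r\eps$. By \eqref{eq:eps}, $\kappa\le C_k\eta^{1/(8k^2)}$. This proves the bound on the moments, and \ref{F3}, applied at each $x$, gives the bound on $\mathrm{D}$.

For the running time, Lemma~\ref{lem:point} is called $m$ times for each of the $O(d)$ discs. Each list is built from at most $k^m\le1/\eta$ interpolants. The labels are found by Lemma~\ref{lem:label}, and the final linear programs have size $\mathrm{poly}(d/\eps)$. Since $\eps\ge\eta$, the total is $C_kd^{O(k\log k)}\eta^{-O(k)}$. \qed

\subsection{Proofs for Section~\ref{sec:gen}}

\subsubsection{Proof of Theorem~\ref{thm:unknown}}

Enumerate guesses for $(\mu_1,\dots,\mu_{2k-1})$ on a grid of mesh $\gamma$ in the box $|\mu_l|\le\sigma^l$. For each guess, compute the estimator of Theorem~\ref{thm:main}. Abandon the guess if a search fails or a list has more than $k$ members. The time bound then holds for every guess, and every output $\vartheta'$ lies in $\Theta_{k,d}$.

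For each output, minimize
\[
\max_IW_1\big(\wh P_I,\;G^{\vartheta'}_{x_I}*\Lambda'\big)
\]
over laws $\Lambda'$ on $\gamma\mathbb{Z}\cap[-1/\gamma,1/\gamma]$. This is a linear program of polynomial size, because $W_1$ is the $L^1$ distance between distribution functions. Return the pair $(\wh\vartheta,\wh\Lambda)$ with the smallest value.

Work on the event of Proposition~\ref{prop:moments}, and write $\tau=(\delta+\gamma)^{1/(16k^3)}$. One guess is within $\gamma$ of the true moments, and by part (i) and Theorem~\ref{thm:demix} it gives $\mathrm{D}(\vartheta',\vartheta)\le C\tau$. Truncating and rounding $Z$ gives an allowed law within $C\gamma$ of $\Lambda$. By part (ii), the smallest value is therefore at most $C\tau$. Now apply part (ii) to the returned pair, and use that each fitted curve varies by at most $\gamma$ on a bin. This gives the claim for every $x$. \qed

\subsubsection{Proof of Corollary~\ref{cor:factor}}

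Newton's identities express $\sum_jp_j^r$ as a polynomial in $c_1,\dots,c_k$ that is homogeneous of degree $r$ when $c_l$ is given weight $l$. Substituting the $\wh c_l$ and dividing by $k$ gives polynomials $\wh M_r$ of degree at most $rd$ within $C_k\eta$ of the moments of the equal mixture. We may assume $C_k\eta<1$, since otherwise any output will do. Apply Theorem~\ref{thm:demix} with the given weights $1/k$. The output has power sums within $C_k\eta^{1/(8k^2)}$ of the true ones, and Newton's identities transfer this bound to the coefficients. \qed

\section{Technical Lemmas}

\begin{lemma}\label{lem:atoms}
Let $\mu,\nu$ be probability measures on $\overline\DD$ with at most $k$ atoms each. Suppose that $|\int y^r\,d(\mu-\nu)|\le\tau$ for $1\le r<2k$. Then for every atom $b$ of $\nu$ and every $0<\omega\le1$,
\[
\mu\{y:|y-b|\le\omega\}\ge\tfrac13\nu\{b\}-\tau(K/\omega)^{2k},\qquad K=2(8k)^{2k}.
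\]
\end{lemma}

\begin{proof}
Put $s_i=\omega(8k)^{-i}$. The two measures have at most $2k-1$ atoms other than $b$. So for some $0\le i<2k$, no atom satisfies $s_{i+1}<|y-b|\le s_i$. Call an atom \emph{near} if $|y-b|\le s_{i+1}$, and \emph{far} otherwise. Let
\[
P(y)=\prod_{a\text{ far}}\frac{y-a}{b-a}.
\]
This polynomial has degree less than $2k$ and vanishes at the far atoms. At a near atom, $|P-1|\le(1+\frac1{8k})^{2k}-1<\frac12$. The moduli of its coefficients sum to at most $(2/s_i)^{2k-1}\le(K/\omega)^{2k}$. Hence
\[
\tfrac12\nu(\text{near})-\tfrac32\mu(\text{near})\le\operatorname{Re}\int P\,d(\nu-\mu)\le\tau(K/\omega)^{2k},
\]
which implies the claim.
\end{proof}

\begin{lemma}\label{lem:carleson}
Let $\varphi$ and $g$ be holomorphic near $\overline\DD$, with $|\varphi|\le2$ on $\overline\DD$. For $0<\lambda\le1/2$,
\[
\int_{\DD\cap\{|\varphi|\le2\lambda\}}|\varphi'|^2|g|^2\,d\mathfrak{a}\le20\,\lambda^2\log(1+4/\lambda^2)\,\|g\|_2^2 .
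\]
\end{lemma}

\begin{proof}
We use Uchiyama's argument. Put $T=\log(1+4/\lambda^2)$ and $\psi=T^{-1}\log(1+|\varphi|^2/\lambda^2)$. Then $0\le\psi\le1$, and
\[
\Delta\psi=\frac{4\lambda^2|\varphi'|^2}{T(\lambda^2+|\varphi|^2)^2}\ge\frac{4|\varphi'|^2}{25T\lambda^2}\,\mathbf{1}_{\{|\varphi|\le2\lambda\}} .
\]
Moreover,
\[
\Delta\big(e^\psi|g|^2\big)=e^\psi\big(|g|^2\Delta\psi+4|g'+g\,\partial\psi|^2\big)\ge|g|^2\Delta\psi .
\]
Green's formula \eqref{eq:green} gives $\int|g|^2\Delta\psi\,d\mathfrak{a}\le e\|g\|_2^2$. The claim follows, since $25e/4<20$.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $P$ be a real $2\pi$-periodic function with Lipschitz constant at most $Ad$. Let $u\in L^\infty$ have Fourier coefficients $\wh u(l)=0$ for $l<-d$, and suppose that $\|P-u\|_\infty\le\kappa$. For every $0<\lambda\le1/2$ there is a real trigonometric polynomial $q$ of degree at most $d$ with
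\[
\|P-q\|_\infty=O\big(A\lambda+\kappa\log(1/\lambda)\big).
\]
\end{lemma}

\begin{proof}
Let $I=\lceil\log_2(1/\lambda)\rceil$ and $D=2^Id$. Let $V$ be the de la Vall\'ee Poussin operator whose multiplier equals $1$ on $[-D/2,D/2]$ and vanishes outside $(-D,D)$. It preserves real functions and has norm at most $3$ on $L^\infty$. By \ref{F1}, $\|P-VP\|_\infty=O(A\lambda)$.

Let $T$ be the operator whose multiplier equals $1$ on $[-D,-d]$, vanishes outside $(-2D,0)$, and is linear on the two remaining intervals. This multiplier is the sum of the $I+1$ hat functions for the nodes $0,-d,-2d,-4d,\dots,-2D$. Each hat is a combination of at most two translated Fej\'er multipliers, with positive coefficients summing to at most $3/2$. So $T$ has norm at most $\frac32(I+1)$ on $L^\infty$.

Put $R=TV(P-u)$ and $q=VP-R-\overline R$. Then $q$ is real, and $\|R\|_\infty\le\frac92(I+1)\kappa$, which gives the error bound. The function $\overline R$ has only positive frequencies. For $l<-d$ we have $\wh u(l)=0$, and so $\wh R(l)=\wh{VP}(l)$. Thus $\wh q(l)=0$ for $l<-d$. Since $q$ is real, the same holds for $l>d$.
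\end{proof}

\end{document}
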